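# The composition length of tensor powers in characteristic $p$

Claude

*Autonomous unpublished manuscript*

*Abstract.* For every finite-dimensional representation $V$ of any group over an algebraically closed field of characteristic $p$, we show that $V^{\otimes n}$ has on the order of $n^{-\gamma}(\dim V)^n$ composition factors. The exponent $\gamma$ is read off from the length of a restricted enveloping algebra. For connected groups we obtain asymptotic formulas, with power-saving error, for the length and for the multiplicity of each simple module of the derived group.

## 0. Introduction

Let $k$ be an algebraically closed field, $\Gamma$ a group, and $V$ a representation of $\Gamma$ over $k$ of finite dimension $v\ge1$. Write $\ell(M)$ for the composition length of a module $M$. Let $H$ be the Zariski closure of the image of $\Gamma$ in $GL(V^{\rm ss})$, where $V^{\rm ss}$ is the semisimplification of $V$. Its identity component $H^0$ is reductive. We denote by $G$ the simply connected cover of the derived group of $H^0$, and by $N$ the number of positive roots of $G$.

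In characteristic zero, $\ell(V^{\otimes n})$ has order $n^{-N/2}v^n$. A fixed simple $G$-module occurs about $n^{-\dim G/2}v^n$ times, when the centre allows it to occur at all ([Bi], [CEO]).

Suppose from now on that $k$ has characteristic $p>0$. Tensor powers need no longer be semisimple, so one can count either indecomposable summands or composition factors. Both counts have exponential rate $v$ by [COT].

This paper answers the following question: what is the exact order of growth of the number of composition factors? Let $u(\mathfrak g)$ be the restricted enveloping algebra of ${\rm Lie}(G)$, viewed as a left module over itself. Let $Q(\lambda)$ be the projective cover of its simple module $L(\lambda)$. Put
$$
\gamma=\tfrac12\bigl(\dim G-\log_p\ell(u(\mathfrak g))\bigr),\qquad 
\gamma_0=\tfrac12\bigl(\dim G-\log_p\dim Q(0)\bigr).
$$

**Theorem** (cf. Theorem 2.2.1 and Propositions 3.1.1, 3.2.1). *Let $p$ be any prime.*

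*(a) For every $\Gamma$ and $V$, one has $\ell(V^{\otimes n})\asymp n^{-\gamma}v^n$.*

*(b) If $H$ is connected, there is $\varepsilon>0$ such that*
$$\ell(V^{\otimes n})=\kappa(n)\,\omega(n)\,n^{-\gamma}v^n\bigl(1+O(n^{-\varepsilon})\bigr).$$
*Here $\kappa$ is positive and periodic, with period a power of $p$. The function $\omega$ is positive and real-analytic on $(0,\infty)$, and $\omega(p^2y)=\omega(y)$.*

*(c) Let $\Lambda$ be the lattice generated by the differences of weights of the $G$-module $V$, and let $\mu$ be one of these weights. Fix a dominant weight $\lambda=\sum p^j\lambda_j$ with restricted digits $\lambda_j$. For those $n$ with $n\mu-\lambda\in\Lambda$,*
$$[V^{\otimes n}:L(\lambda)]=\Bigl(\prod_{j\ge0}\frac{\dim Q(\lambda_j)}{\dim Q(0)}\Bigr)\,\omega_0(n)\,n^{-\gamma_0}v^n\bigl(1+O(n^{-\varepsilon})\bigr).$$
*The function $\omega_0$ has the same properties as $\omega$ and does not depend on $\lambda$. For all other $n$ the multiplicity is zero.*

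The symbol $\asymp$ means that the ratio of the two sides lies between two positive constants.

The closest earlier work is that of Coulembier, Etingof, Ostrik and Tubbenhauer [CEOT]. They study these growth problems for the natural representation of $SL_2$, and find irrational exponents and logarithmically periodic factors. The number of summands for $SL_2$ is also treated in [La], [Sh] and [LS]. To my knowledge, the exponent of the length was not known for groups of higher rank. Our theorem needs no tilting hypothesis on $V$ and no character formula for the simple modules.

Part 1 recalls what we use about Frobenius kernels. In Part 2 we express the removal of one $p$-adic digit as multiplication by a fixed character followed by Frobenius contraction. We iterate this about $\frac12\log_pn$ times and apply a local limit argument, as Biane does in characteristic zero. Part 3 deduces the theorem and its consequences.

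## 1. Recollections

### 1.1. Characters

Let $G$ be semisimple and simply connected, of rank $m\geq 1$, so that $\dim G=m+2N$. We use the following notation.

- $T$ is a maximal torus, $X$ its character lattice, $\Phi\supset\Phi^+$ the roots and positive roots, and $W$ the Weyl group.
- $\rho$ is the half-sum of the positive roots.
- $X^+$ is the set of dominant weights and $X_1$ the set of $p$-restricted ones.
- For $f\in\mathbb R[X]$, $f[\mu]$ is the coefficient of $e^\mu$, and $f^{[q]}=\sum_\mu f[\mu]e^{q\mu}$.

Let $D=\prod_{\alpha>0}(e^{\alpha/2}-e^{-\alpha/2})$ be the Weyl denominator, and $\chi(\lambda)$ the character of the Weyl module of highest weight $\lambda$. By Weyl's formula, every $W$-invariant $f$ satisfies
$$
f=\sum_{\lambda\in X^+}(Df)[\lambda+\rho]\;\chi(\lambda).\tag{1}
$$
The Steinberg module has character ${\rm st}=D^{[p]}/D$. Steinberg's tensor product theorem gives
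$$
{\rm ch}\,L(\lambda+p\nu)={\rm ch}\,L(\lambda)\cdot({\rm ch}\,L(\nu))^{[p]}\qquad(\lambda\in X_1,\ \nu\in X^+)\tag{2}
$$
([Ja1], II.3.17–3.18).

### 1.2. The first Frobenius kernel

Modules over the Frobenius kernel $G_1$ are the same as $u(\mathfrak g)$-modules. The following facts hold for all $p$ ([Ja1], II.9 and II.11.3–11.4).

(F1) The simple $G_1T$-modules are the $L(\lambda)\otimes p\nu$, with $\lambda\in X_1$ and $\nu\in X$. Their characters are linearly independent.

(F2) The baby Verma module $\widehat Z(\mu)$, for $\mu\in X$, has character $e^{\mu-(p-1)\rho}\,{\rm st}$ and dimension $p^N$.

(F3) The projective cover of the $G_1T$-module $L(\lambda)$ restricts to $Q(\lambda)$. It has a filtration by baby Verma modules in which $\widehat Z(\mu)$ occurs $[\widehat Z(\mu):L(\lambda)]$ times.

Since $u(\mathfrak g)$ is a Frobenius algebra, $[u(\mathfrak g):L(\lambda)]=\dim{\rm Hom}(Q(\lambda),u(\mathfrak g))=\dim Q(\lambda)$. Hence
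$$
\ell(u(\mathfrak g))=\sum_{\lambda\in X_1}\dim Q(\lambda).\tag{3}
$$

## 2. Counting composition factors

### 2.1. The characters $K_\lambda$ and their properties

For $f\in\mathbb R[X]$ put $f^\phi=\sum_\nu f[p\nu]e^\nu$. This is the effect on characters of the Frobenius contraction of [GK]. We need only the identity $(fg^{[p]})^\phi=f^\phi g$.

Let $\mathcal R\subset\mathbb R[X]$ be the span of the characters of $G_1T$-modules. By (F1), each $f\in\mathcal R$ has a unique expression
$$
f=\sum_{\lambda\in X_1}{\rm ch}\,L(\lambda)\cdot t_\lambda(f)^{[p]},\qquad t_\lambda(f)\in\mathbb R[X].
$$
The space $\mathcal R$ is $W$-stable. The maps $t_\lambda$ commute with $W$ and satisfy $t_\lambda(fg^{[p]})=t_\lambda(f)g$. For $\lambda\in X_1$, define
$$
K_\lambda=\sum_{\mu\in X}[\widehat Z(\mu+(p-1)\rho):L(\lambda)]\;e^{-\mu},\qquad c_\lambda=p^{-N}\dim Q(\lambda).
$$

**Proposition 2.1.1.**

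*(i) $K_\lambda$ has finite support, contained in $(p-1)\rho-\lambda+\mathbb Z\Phi$. Its coefficients are nonnegative and sum to $c_\lambda$.*

*(ii) For $f\in\mathcal R$, one has $D\,t_\lambda(f)=(K_\lambda Df)^\phi$.*

*(iii) $K_\lambda$ is $W$-invariant.*

*Proof.* If $K_\lambda[-\mu]\neq0$, then $\lambda-\mu$ is a weight of the Steinberg module. Together with (F3), this proves (i).

By (F2), $e^\mu{\rm st}$ lies in $\mathcal R$, and
$$
t_\lambda(e^\mu{\rm st})[\nu]=[\widehat Z(\mu+(p-1)\rho):L(\lambda)\otimes p\nu]=K_\lambda[p\nu-\mu].
$$
Thus $t_\lambda(g\cdot{\rm st})=(K_\lambda g)^\phi$ for every $g\in\mathbb R[X]$. This identity determines $K_\lambda$. Since $t_\lambda$ and $\phi$ commute with $W$, and ${\rm st}$ is invariant, (iii) follows. Finally,
$$D\,t_\lambda(f)=t_\lambda(fD^{[p]})=t_\lambda(Df\cdot{\rm st})=(K_\lambda Df)^\phi.\qquad\square$$

Up to duality, $K_\lambda$ is the Steinberg quotient of $Q(\lambda)$, in the terminology of [So]. The use of these quotients to compute multiplicities goes back to Chastkofsky [Ch] and Jantzen [Ja2], and (ii) is an identity of that classical kind.

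To treat lengths and individual multiplicities together, we introduce weights on the digits. A *digit weighting* is a sequence $\mathbf w=(w_j)_{j\ge0}$ of functions $X_1\to\mathbb R_{\ge0}$ which, for large $j$, all equal one function $w$ with $w(0)=1$. It defines a linear form on $\mathbb R[X]^W$ by
$$
S_{\mathbf w}({\rm ch}\,L(\lambda))=\prod_{j\ge0}w_j(\lambda_j),\qquad \lambda=\sum_j p^j\lambda_j,\quad\lambda_j\in X_1 .
$$
We write $S_w$ for the form attached to the constant sequence $(w,w,\dots)$. For $w=1$ it is the length. Put
$$K_w=\sum_{\lambda\in X_1} w(\lambda)K_\lambda,\qquad c_w=\sum_{\lambda\in X_1} w(\lambda)c_\lambda,$$
and define $K_{w_j}$ in the same way.

**Corollary 2.1.2.** *Suppose $w_j=w$ for $j\ge r$. Put $q=p^r$ and $K^{(r)}=\prod_{j<r}K_{w_j}^{[p^j]}$. For $f\in\mathbb R[X]^W$,*
$$
S_{\mathbf w}(f)=\sum_{\lambda\in X^+}S_w(\chi(\lambda))\cdot(K^{(r)}Df)[q(\lambda+\rho)].
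$$

*Proof.* Set $f_0=f$ and $f_{j+1}=\sum_\lambda w_j(\lambda)t_\lambda(f_j)$. Formula (2) gives $S_{\mathbf w}(f)=S_w(f_r)$, as one checks on simple characters. By Proposition 2.1.1(ii) and induction, $(Df_r)[\xi]=(K^{(r)}Df)[q\xi]$ for all $\xi\in X$. Now expand $f_r$ by (1). $\square$

**Proposition 2.1.3.** *One has $S_w(\chi(0))=1$. For any norm on $X\otimes\mathbb R$, there is $C$ such that $0\le S_w(\chi(\lambda))\le C(1+|\lambda|)^C$ for all $\lambda\in X^+$.*

*Proof.* The dimension of the Weyl module is polynomial in $\lambda$, and it bounds the number of composition factors. The highest weight of each factor has $O(\log(2+|\lambda|))$ nonzero digits. Since $w(0)=1$, the value of $S_w$ on each factor is also polynomially bounded. $\square$

### 2.2. The asymptotic formula

Let $V$ be a $G$-module of dimension $v$, and $\Lambda\subset X$ the lattice generated by the differences of its weights. **We assume that $\Lambda\supset\mathbb Z\Phi$.** Section 3.1 shows that this holds in the situation of the Introduction.

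We view elements of $\mathbb R[X]$ as functions on the compact torus $\mathbb T={\rm Hom}(X,U(1))$. Let $Z\subset\mathbb T$ be the finite subgroup on which $\Lambda$ is trivial. At a point $z\in Z$, all weights of $V$ take the same value, which we denote by $\zeta(z)$.

Fix a digit weighting $\mathbf w$. Let $Z'\subset Z$ be the subgroup of those $z$ such that $\lambda(z)$ has $p$-power order whenever $w(\lambda)\ne0$. Choose $a$ so large that

- $w_j=w$ for $j\ge a$, and
- $\lambda(z)^{p^a}=1$ whenever $z\in Z'$ and $w(\lambda)\ne0$.

Put
$$
c_{w_j}(z)=\sum_{\lambda\in X_1}w_j(\lambda)c_\lambda\,\lambda(z)^{-1},\qquad
\kappa_{\mathbf w}(n)=\sum_{z\in Z'}\zeta(z)^n\prod_{j<a}\frac{c_{w_j}(z^{p^j})}{c_w}.
$$
The value of $\kappa_{\mathbf w}$ does not change if $a$ is increased.

For a constant sequence, $\kappa_w$ has a probabilistic meaning. Choose $\lambda_0,\dots,\lambda_{a-1}\in X_1$ independently, each with law $w(\lambda)c_\lambda/c_w$, and let $\mu$ be a weight of $V$. Orthogonality of characters gives
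$$
\kappa_w(n)=|Z'|\cdot{\rm Prob}\Bigl(\textstyle\sum_{j<a}p^j\lambda_j\text{ and }n\mu\text{ agree on }Z'\Bigr).\tag{4}
$$
In particular $\kappa_w(0)>0$.

**Theorem 2.2.1.** *Put $\gamma_w=\frac12(m+N-\log_pc_w)$. There is a positive real-analytic function $\omega_w$ on $(0,\infty)$, depending only on $V$ and $w$, with $\omega_w(p^2y)=\omega_w(y)$. There is also $\varepsilon>0$ such that*
$$
S_{\mathbf w}({\rm ch}\,V^{\otimes n})=n^{-\gamma_w}v^n\bigl(\kappa_{\mathbf w}(n)\,\omega_w(n)+O(n^{-\varepsilon})\bigr).
$$

*Proof.* Take $q=p^r$ and put $y=n/q^2$. In Steps 2 and 3, $n$ tends to infinity while $y$ stays in an arbitrary fixed compact subset of $(0,\infty)$. Write
$$
(K^{(r)}D\,({\rm ch}\,V)^n)[q\xi]=q^{-2\gamma_w}v^n\,A_n(\xi)\qquad(\xi\in X).
$$
Note that $q^{-2\gamma_w}=c_w^r\,q^{-m-N}$. By Corollary 2.1.2,
$$
S_{\mathbf w}({\rm ch}\,V^{\otimes n})=n^{-\gamma_w}v^n\,y^{\gamma_w}\sum_{\lambda\in X^+}S_w(\chi(\lambda))\,A_n(\lambda+\rho).\tag{5}
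$$

*Step 1: the limiting kernel.* Let $\mathfrak t={\rm Hom}(X,\mathbb R)$, which covers $\mathbb T$ by $\theta\mapsto e^{i\theta}$. Normalize Lebesgue measure on $\mathfrak t$ so that $\mathbb T$ has volume $1$.

The function $\psi={\rm ch}\,V/v$ is the characteristic function of a probability law on $X$. This law is $W$-invariant, hence centred. Its covariance
$$\Sigma(\theta)=\sum_\mu\psi[\mu]\langle\mu,\theta\rangle^2$$
is positive definite, because $\Lambda\supset\mathbb Z\Phi$. We give $X\otimes\mathbb R$ the dual inner product $(\ ,\ )$, which is $W$-invariant. Put $\pi(x)=\prod_{\alpha>0}(\alpha,x)$ and
$$
g_y(x)=\int_{\mathfrak t}e^{-y\Sigma(\eta)/2-i\langle x,\eta\rangle}\,d\eta=C_0\,y^{-m/2}e^{-|x|^2/2y},\qquad C_0>0.
$$
We have
$$\prod_{\alpha>0}(-\partial_\alpha)\,g_y=y^{-N}\pi\,g_y.$$
Indeed, the left side is $g_y$ times an anti-invariant polynomial of degree $N$ with leading term $y^{-N}\pi$, and every anti-invariant polynomial is divisible by $\pi$.

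Let $x_1,x_2,\dots$ be independent random weights with law $K_w/c_w$. Let $\nu$ be the law of $\sum_{j\ge1}p^{-j}x_j$. (This is the usual solution of a refinement equation, cf. [Da].) By Proposition 2.1.1, $\nu$ is a compactly supported, $W$-invariant probability measure. Its Fourier transform is $\widehat\nu(\eta)=\prod_{j\ge1}K_w(e^{i\eta/p^j})/c_w$. Define
$$
\begin{aligned}
J_y(\xi)&=\int_{\mathfrak t}\widehat\nu(\eta)\prod_{\alpha>0}\bigl(i\langle\alpha,\eta\rangle\bigr)\,e^{-y\Sigma(\eta)/2-i\langle\xi,\eta\rangle}\,d\eta\\
&=y^{-N}\int\pi(\xi-x)\,g_y(\xi-x)\,d\nu(x),
\end{aligned}\tag{6}
$$
and
$$
\omega_w(y)=y^{\gamma_w}\sum_{\lambda\in X^+}S_w(\chi(\lambda))\,J_y(\lambda+\rho).\tag{7}
$$
The second expression in (6) has Gaussian decay in $\xi$, locally uniformly for complex $y$ with ${\rm Re}\,y>0$. By Proposition 2.1.3, the series (7) converges and is analytic in $y$.

*Step 2: a local limit estimate.* We claim that, for some $\varepsilon_1>0$,
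$$
A_n(\lambda+\rho)=\kappa_{\mathbf w}(n)\,J_y(\lambda+\rho)+O(n^{-\varepsilon_1}),\tag{8}
$$
uniformly over all $\lambda\in X^+$ with $S_w(\chi(\lambda))\neq0$.

Put $\xi=\lambda+\rho$. Fourier inversion gives
$$
A_n(\xi)=q^{m+N}\int_{\mathbb T}\frac{K^{(r)}(t)}{c_w^r}\,D(t)\,\psi(t)^n\,\xi(t)^{-q}\,dt .
$$
The first factor of the integrand is bounded independently of $r$, because $|K_w|\le c_w$. The equality $|\psi(t)|=1$ holds exactly on $Z$. So the complement of a small fixed neighbourhood of $Z$ makes an exponentially small contribution.

Near $z\in Z$, substitute $t=ze^{i\eta/q}$. The Jacobian absorbs the factor $q^m$. Since the roots are trivial on $Z$, Proposition 2.1.1(i) gives, for $t'\in\mathbb T$ and $\sigma\in X_1$,
$$
\psi(zt')=\zeta(z)\psi(t'),\qquad D(zt')=\rho(z)D(t'),\qquad K_\sigma(zt')=\rho(z)^{p-1}\sigma(z)^{-1}K_\sigma(t').\tag{9}
$$
The new integrand is $O(|\eta|^Ne^{-b|\eta|^2})$ for some $b>0$. We may therefore restrict to $|\eta|\le\log n$, at a cost of $O(n^{-1})$. In this range, Taylor expansion gives
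$$
q^ND(e^{i\eta/q})\,\psi(e^{i\eta/q})^n=\prod_{\alpha>0}\bigl(i\langle\alpha,\eta\rangle\bigr)\,e^{-y\Sigma(\eta)/2}+O\bigl(q^{-1}(\log n)^{N+3}\bigr).
$$
It remains to estimate
$$
c_w^{-r}K^{(r)}(ze^{i\eta/q})=\prod_{j<r}c_w^{-1}K_{w_j}\bigl(z^{p^j}e^{ip^{j-r}\eta}\bigr).\tag{10}
$$

Suppose first that $z\notin Z'$. For each $j$, some $\sigma$ with $w(\sigma)\neq0$ satisfies $\sigma(z^{p^j})\neq1$. Since $w(0)=1$ and $Z$ is finite, (9) shows that $|K_w(z^{p^j})|\le\vartheta c_w$, with $\vartheta<1$ independent of $j$. For $j\le r/2$, the perturbation $p^{j-r}\eta$ tends to zero uniformly. So for large $n$, the factors of (10) with $a\le j\le r/2$ have modulus at most $(1+\vartheta)/2$. Thus (10) is $O(n^{-\delta})$ for some $\delta>0$, and $z$ contributes only to the error term.

Suppose now that $z\in Z'$. By (9), the factor of index $j$ in (10) equals
$$
\rho(z)^{p^j(p-1)}\cdot
\begin{cases}
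c_{w_j}(z^{p^j})/c_w+O(|\eta|/q)&\text{if }j<a,\\[2pt]
K_w(e^{ip^{j-r}\eta})/c_w&\text{if }j\ge a.
\end{cases}
$$
Hence (10) equals
$$
\rho(z)^{q-1}\,\widehat\nu(\eta)\prod_{j<a}\frac{c_{w_j}(z^{p^j})}{c_w}+O(|\eta|/q).
$$
Collecting the phases, the contribution of $z$ to $A_n(\xi)$ is
$$
\zeta(z)^n\,\lambda(z)^{-q}\,J_y(\xi)\prod_{j<a}\frac{c_{w_j}(z^{p^j})}{c_w}+O(n^{-1/3}).
$$
Finally, $S_w(\chi(\lambda))\ne0$ implies that $\lambda$ is congruent modulo $\mathbb Z\Phi$ to a weight whose digits all lie in the support of $w$. Thus $\lambda(z)^q=1$ once $r\ge a$. Summing over $z\in Z'$ proves (8).

*Step 3: summation.* The support of $K^{(r)}D$ lies in a ball of radius $O(q)$. The absolute values of its coefficients sum to $O(c_w^r)$. The coefficients of $\psi^n$ give the law of a sum of $n$ independent, bounded, centred vectors. Hoeffding's inequality therefore yields, for $|\xi|$ larger than a constant,
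$$
|A_n(\xi)|\le Cq^{m+N}e^{-b'|\xi|^2},\qquad b'>0 .
$$
By Proposition 2.1.3, the terms with $|\lambda+\rho|>\log n$ contribute $O(n^{-1})$ to the sum in (5). The same is true of the sum in (7). On the remaining terms we use (8), and lose only a power of $\log n$. For $\varepsilon<\min(\varepsilon_1,1)$ this gives
$$
S_{\mathbf w}({\rm ch}\,V^{\otimes n})=n^{-\gamma_w}v^n\bigl(\kappa_{\mathbf w}(n)\,\omega_w(n/p^{2r})+O(n^{-\varepsilon})\bigr).\tag{11}
$$

*Step 4: periodicity.* Fix $y>0$, and choose multiples $n_r$ of $|Z|$ with $n_r/p^{2r}\to y$. Apply (11) to the constant sequence and to $n=n_r$, once with $r$ and once with $r-1$. The left side is the same in both cases, and $\kappa_w(n_r)=\kappa_w(0)>0$. In the limit we get $\omega_w(y)=\omega_w(p^2y)$.

For general $n$, choose $r$ with $1\le n/p^{2r}<p^2$. Then (11) is the asserted formula.

*Step 5: positivity.* By periodicity it suffices to treat large $y$. By (6), $J_y(yu)=g_y(yu)\,E(u,1/y)$, where
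$$
E(u,s)=\int\pi(u-sx)\,e^{(u,x)-s|x|^2/2}\,d\nu(x).
$$
The function $E$ is entire, and it is anti-invariant in $u$ because $\nu$ is $W$-invariant. Hence $E(u,s)=\pi(u)E_1(u,s)$ with $E_1$ entire. For real $u$,
$$E_1(u,0)=\int e^{(u,x)}\,d\nu(x)\ge1$$
by Jensen's inequality. So for large $y$ we have $E_1(u,1/y)\ge\frac12$ on the real ball $|u|\le1$.

Consequently, every term of the sum in (7) with $|\lambda+\rho|\le y$ is nonnegative. The term $\lambda=0$ is at least a positive constant times $y^{-m/2-N}$. By (6) and Proposition 2.1.3, the terms with $|\lambda+\rho|>y$ sum to $O(e^{-y/3})$. Thus $\omega_w(y)>0$ for large $y$. $\square$

## 3. Consequences

### 3.1. The length, for an arbitrary group

Let $\Gamma$, $V$, $H$ and $G$ be as in the Introduction. For $t\in\mathbb R$ put
$$
\ell_t(M)=\sum_{L\text{ simple}}[M:L]\,(\dim L)^t,\qquad 
\tau(t)=\tfrac12\log_p\sum_{\lambda\in X_1}\dim Q(\lambda)\,(\dim L(\lambda))^t .
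$$
Then $\ell_0=\ell$ and $\tau(1)=\frac12\dim G$. By (3), $\tau(0)-\tau(1)=-\gamma$. So parts (a) and (b) of the main theorem are the case $t=0$ of the following.

**Proposition 3.1.1.** *For every real $t$, one has $\ell_t(V^{\otimes n})\asymp n^{\tau(t)-\tau(1)}v^n$. If $H$ is connected, the ratio of the two sides is $\kappa(n)\omega(n)(1+O(n^{-\varepsilon}))$. Here $\kappa$ and $\omega$ depend on $t$ and have the properties stated in the Introduction.*

*Proof.* The modules $V^{\otimes n}$ and $(V^{\rm ss})^{\otimes n}$ have the same composition factors, so we may assume $V$ semisimple. The groups $\Gamma$ and $H$ stabilize the same subspaces of $V^{\otimes n}$, so we may replace $\Gamma$ by $H$.

By Clifford's theorem, a simple $H$-module restricts to a sum of at most $[H:H^0]$ simple $H^0$-modules of equal dimension. Passing to $H^0$ therefore changes $\ell_t$ by a factor bounded above and below. A simple $H^0$-module stays simple over $G$, because the central torus acts on it by scalars. So we are reduced to $G$. If $G$ is trivial, there is nothing to prove.

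The map from $G$ to the derived group of $H^0$ is a central isogeny, so it is an isomorphism on root subgroups. Since ${\rm Lie}(H^0)\subset\mathfrak{gl}(V)$, each root vector acts nontrivially on $V$. Thus each root is a difference of two weights of $V$, and Section 2.2 applies.

Take the constant digit weighting $w(\lambda)=(\dim L(\lambda))^t$. By (2), $S_w=\ell_t$. Moreover $\gamma_w=\tau(1)-\tau(t)$.

As $w$ vanishes nowhere and $X_1$ generates $X$, the group $Z'$ is the Sylow $p$-subgroup of $Z$. Hence $\kappa_w$ has period a power of $p$. The sums $\sum_{j<a}p^j\lambda_j$ represent every class of $X/p^aX$, so (4) shows that $\kappa_w(n)>0$ for all $n$. Theorem 2.2.1 now gives the result. $\square$

The function $\tau$ also determines the size of a typical composition factor.

**Corollary 3.1.2.** *Fix $t\in\mathbb R$ and $\delta>0$. Choose a term $L$ of a composition series of $V^{\otimes n}$ with probability proportional to $(\dim L)^t$. Then*
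$$n^{\tau'(t)-\delta}\le\dim L\le n^{\tau'(t)+\delta}$$
*with probability $1-O(n^{-\delta'})$, for some $\delta'>0$.*

*Proof.* Let $h>0$. By Markov's inequality, the upper bound fails with probability at most
$$n^{-h(\tau'(t)+\delta)}\,\frac{\ell_{t+h}(V^{\otimes n})}{\ell_t(V^{\otimes n})}=O\bigl(n^{\tau(t+h)-\tau(t)-h\tau'(t)-h\delta}\bigr).$$
The exponent is negative for small $h$. The lower bound is treated in the same way, with $t-h$ in place of $t+h$. $\square$

### 3.2. The multiplicity of a fixed simple module

**Proposition 3.2.1.** *Part (c) of the main theorem holds for every $G$-module $V$ with $\Lambda\supset\mathbb Z\Phi$.*

*Proof.* Let $w_j$ be the indicator function of the digit $\lambda_j$. Then $w$ is the indicator function of $0$, and $S_{\mathbf w}$ is the multiplicity of $L(\lambda)$. We have $Z'=Z$, $c_w=c_0$ and $\gamma_w=\gamma_0$. Moreover
$$
\kappa_{\mathbf w}(n)=\prod_j\frac{c_{\lambda_j}}{c_0}\cdot\sum_{z\in Z}(n\mu-\lambda)(z).
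$$
If $n\mu-\lambda\in\Lambda$, the last sum is $|Z|$. Theorem 2.2.1 then gives the formula, with $\omega_0=|Z|\,\omega_w$. Otherwise $\lambda$ is not a weight of $V^{\otimes n}$. $\square$

**Remark 3.2.2.** The constants can be checked for $G=SL_2$, $p=2$ and $V=k^2$. Here $\nu$ is uniform on $[-1,1]$, and $J_y(\xi)=g_y(\xi-1)-g_y(\xi+1)$. The series (7) telescopes, and we obtain $[V^{\otimes n}:k]\sim 2^{n+1}/\sqrt{2\pi n}$ for even $n$. The exact multiplicity is $\binom n{n/2}$, because no nontrivial simple module has a zero weight.

**Remark 3.2.3.** Let $\lambda$ be a partition of $n$ with at most $d$ parts. The Young module $Y^\lambda$ of the symmetric group has dimension $[(k^d)^{\otimes n}:L(\lambda)]$, computed for $GL_d$ (cf. [Do]). Applied to $SL_d$, the main theorem therefore gives asymptotic formulas for $\sum_\lambda\dim Y^\lambda$, and for $\dim Y^{(b^d)}$ as $b\to\infty$.

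### 3.3. The exponent

For $SL_2$ one has $c_{p-1}=1$, and $c_\lambda=2$ for the other restricted weights. For $SL_3$ the values of $c_\lambda$ are as follows (cf. [Hu]):

- $1$ at the Steinberg weight;
- $3$ at the $2(p-1)$ weights with exactly one coordinate equal to $p-1$;
- $12$ at the $\binom{p-1}2$ weights inside the lowest alcove;
- $6$ at all other restricted weights.

Hence
$$
\gamma(SL_2)=1-\tfrac12\log_p(2p-1),\qquad \gamma(SL_3)=\tfrac52-\tfrac12\log_p(9p^2-15p+7).
$$

**Proposition 3.3.1.** *If $G\neq1$, then $0<\gamma<N/2$. For a fixed root system, $\gamma=N/2-O(1/\log p)$, and $\gamma$ is transcendental for all sufficiently large $p$.*

*Proof.* Since $u(\mathfrak g)$ has a simple module of dimension greater than $1$, its length is less than its dimension $p^{\dim G}$. So $\gamma>0$.

Put $c=\sum_{\lambda\in X_1} c_\lambda$. Then $2\gamma=N-\log_p(c/p^m)$. By (F1) and (F3),
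$$c=\sum_{\mu\in X/pX}\ell(\widehat Z(\mu)),$$
so $c/p^m$ is the average length of a baby Verma module. This average exceeds $1$, because $\widehat Z(0)$ is not simple. Hence $\gamma<N/2$.

For large $p$, the composition multiplicities of regular baby Verma modules are independent of $p$ [AJS]. Translation to a wall does not increase length ([Ja1], II.9.22). Thus $1<c/p^m\le B$, with $B$ depending only on the root system. This gives the estimate for $\gamma$. For $p>B$, the integer $c$ is not a power of $p$. So $\log_pc$ is irrational, hence transcendental by the Gelfond–Schneider theorem. $\square$

**Remark 3.3.2.** Two refinements are not settled here. For disconnected $H$ we have determined the order of $\ell(V^{\otimes n})$, but not an asymptotic equivalent. We have also not determined when $\omega_w$ is constant. It can be constant, as the case $t=1$ and Remark 3.2.2 show.
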